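\documentclass{amsart}
\usepackage{amssymb,url}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linktocpage=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\proofclaim{\noindent{\it Proof of claim.}  }
\def\dist{{\rm dist}}
\def\one{{\mathbf 1}}
\def\ZZ{{\mathbb Z}}
\def\leqg{\leq_{\rm g}}

\begin{document}

\title{A short construction of universal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable product of locally compact Polish groups in which every factor is repeated infinitely often.  Beros proved that $G$ has a $K_\sigma$ subgroup whose pre-images under continuous endomorphisms include all $K_\sigma$ subgroups of $G$, and that the same is true with ``compactly generated'' in place of ``$K_\sigma$''.  We give a short, elementary proof of this theorem.  Both universal subgroups come from one construction, and one verification serves for both.
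\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

\subsection{Background}

Many of the benchmark equivalence relations of descriptive set theory are given by the cosets of a subgroup of a Polish group.  For example, Rosendal \cite{Rosendal} proved that every $K_\sigma$ equivalence relation is Borel reducible to the coset relation of the group of bounded sequences in $\ZZ^\omega$.  Beros \cite{Beros} asked whether there are complete objects of this kind when the reductions are required to respect the group structure, and he introduced the following notions.

\begin{definition}
For subgroups $H,U$ of a Polish group $G$, write $H \leqg U$ if $H = \varphi^{-1}(U)$ for some continuous homomorphism $\varphi : G \rightarrow G$.  If $\mathcal C$ is a class of subgroups of $G$, a \emph{universal $\mathcal C$ subgroup} is a member $U$ of $\mathcal C$ such that $H \leqg U$ for all $H \in \mathcal C$.
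\end{definition}

The main theorem of \cite{Beros} is the following.\footnote{Section and theorem numbers for \cite{Beros} and \cite{Beros2} refer to the arXiv versions.}

\begin{theorem}[{Beros \cite[Theorem 1.6]{Beros}}]\label{T1}
Let $G = \prod_{n \in \omega} G_n$, where each $G_n$ is a locally compact Polish group isomorphic to $G_m$ for infinitely many $m$.  Then
\begin{enumerate}
\item $G$ has a universal compactly generated subgroup, and
\item $G$ has a universal $K_\sigma$ subgroup.
\end{enumerate}
\end{theorem}

Local compactness cannot simply be dropped.  There is no universal $K_\sigma$ subgroup in the countable power of $S_\infty$ \cite{Beros}, or in that of the group of increasing homeomorphisms of $[0,1]$ \cite{Beros2}.  For $F_\sigma$ ideals on $\omega$, related universality theorems were proved by Hru\v s\'ak and Meza-Alc\'antara \cite{HM} and by Beros \cite[\S 8]{Beros}.

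The only earlier proof of Theorem~\ref{T1} that we know of is the original one \cite[\S 4.2]{Beros}, which has three stages.  The first treats compact subsets of the power of a single group.  It codes them by least approximations from a dense set, relative to a special neighborhood base, and follows each group word through the coding.  The second stage passes from powers to products and gives (1).  The third applies the result to each compact piece of a $K_\sigma$ subgroup.  This leads to a target group which is only $F_\sigma$, and which is then intersected with a $K_\sigma$ group defined by a further coding, using domination in $\omega^\omega$.

\subsection{Summary of results}

We replace the three stages by a direct proof of the following statement, in which the factors need not be repeated.

\begin{theorem}\label{T2}
Let $G$ be a countable product of locally compact Polish groups.  There are subgroups $U_0 \subseteq U$ of $G^\omega$, with $U_0$ compactly generated and $U$ a $K_\sigma$ set, having the following property.  For every $K_\sigma$ subgroup $H \subseteq G$ and every compact $K \subseteq H$, there is a continuous homomorphism $\varphi : G \rightarrow G^\omega$ such that
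\[
\varphi^{-1}(U) = H \quad \mbox{and} \quad \varphi(K) \subseteq U_0 .
\]
\end{theorem}

Both parts of Theorem~\ref{T1} follow at once, as we check in Section~\ref{S3.3}.

Two observations keep the proof short.  First, if $H = \bigcup_m K_m$, then one coordinate of the target can hold an approximation to all of $K_0, \ldots , K_n$.  Each $K_m$ is then missed by only finitely many of the coordinates in use, and the resulting error lies in a fixed $K_\sigma$ group.  This removes the $F_\sigma$ group and the second coding.  Second, the sequences which accumulate in $H$, in the sense of Claim 2 below, form a group.  The inclusion $\varphi^{-1}(U) \subseteq H$ therefore reduces to a check on the generators of $U$, and no group words are needed.

Several ingredients are due to Beros.  The underlying plan is his: reserve a coordinate for every possible finite approximation, and copy initial segments of $x$ to the coordinates that approximate $H$.  So is the use of convergent subsequences to recover membership in $H$.  Finite covers by small sets appear in \cite[\S 5]{Beros}, finite sequences serve as indices in \cite[\S\S 4.2, 8]{Beros}, and a finitely supported factor is split off in \cite[\S 4]{Beros2}.  Our contribution is the simpler arrangement of these ideas.  No result from the papers cited above is used in the proof.

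\section{Preliminaries and notation}\label{S2}

We write $\one$ for the identity of any group and $\langle A \rangle$ for the subgroup generated by $A$.  A set is $K_\sigma$ if it is a countable union of compact sets.  Locally compact Polish spaces are $K_\sigma$, and so are finite products of $K_\sigma$ sets.  If $A$ is $K_\sigma$, then so is $\langle A \rangle$, being the union of the sets $(A \cup A^{-1} \cup \{\one\})^k$ for $k \geq 1$.

From now on, $G = \prod_{i \in \omega} G_i$ is a product of locally compact Polish groups.  Choose a compatible metric $d_i \leq 1$ on each $G_i$, and give $G$ the compatible metric
\[
d(x,y) = \sup_i 2^{-i} d_i (x(i),y(i)).
\]
No invariance is required of these metrics.  As usual, $\dist (y,K) = \inf_{x \in K} d(y,x)$.

Let $\pi_n : G \rightarrow G$ be the continuous homomorphism which keeps the coordinates $i<n$ and replaces the others by $\one$.  Then
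\begin{equation}\label{E1}
d(x,\pi_n(x)) \leq 2^{-n} \quad \mbox{for all } x \in G .
\end{equation}
Each group $\pi_n(G) \cong \prod_{i<n} G_i$ is locally compact and Polish.  In particular,
\[
E = \bigcup_n \pi_n (G)
\]
is a $K_\sigma$ subgroup of $G$.

\section{Universal subgroups}\label{S3}

\subsection{Approximating compact sets}

When $G = \ZZ^\omega$, the truncation $\pi_n(K)$ of a compact set is a finite subset of the countable group $E$, so there are only countably many such truncations.  The next lemma is the substitute for this fact in general.

\begin{lemma}\label{L1}
There is a countable family $\mathcal A$ of compact subsets of $G$, all containing $\one$, such that for every compact $K \subseteq G$ with $\one \in K$ and every $n \in \omega$, some $A \in \mathcal A$ satisfies
\[
\pi_n(K) \subseteq A \subseteq \{ y \in G : \dist (y,K) \leq 2^{1-n} \}.
\]
\end{lemma}

\begin{proof}
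Since $\pi_n(G)$ is locally compact and second countable, it has a countable family $\mathcal B_n$ of compact subsets of diameter at most $2^{-n}$ whose interiors in $\pi_n(G)$ cover it.  Let $\mathcal A$ consist of those finite unions of members of $\bigcup_n \mathcal B_n$ which contain $\one$.  Given $K$ and $n$, cover the compact set $\pi_n(K)$ by finitely many members of $\mathcal B_n$, each meeting $\pi_n(K)$.  Their union $A$ contains $\pi_n(\one) = \one$, and it is as required by \eqref{E1}.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Let $S$ be the set of finite sequences of members of $\mathcal A$.  This set is countably infinite, so we may work in $G^S$ in place of $G^\omega$.  For $s \in S$, let $s(0), s(1), \ldots$ be the terms of $s$, with the convention that $s(m) = \{ \one \}$ when $m$ is at least the length of $s$.  Define
\begin{align*}
P_m &= \{ \xi \in G^S : (\forall s \in S) (\xi(s) \in s(m)) \} \qquad (m \in \omega),\\
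F &= \{ \xi \in E^S : \xi(s) = \one \mbox{ for all but finitely many } s \}.
\end{align*}
Each $P_m$ is a product of compact sets, hence compact.  The set $F$ is a countable union of copies of finite powers of $E$, hence $K_\sigma$.  Thus
\[
U_0 = \langle P_0 \rangle \quad \mbox{and} \quad U = \Big\langle F \cup \bigcup_m P_m \Big\rangle
\]
are compactly generated and $K_\sigma$, respectively, and $U_0 \subseteq U$.

Now let $H$ be a $K_\sigma$ subgroup of $G$ and let $K \subseteq H$ be compact.  Write $H = \bigcup_m K_m$, where each $K_m$ is compact and contains $\one$, and $K \subseteq K_0$.  For each $n$, Lemma~\ref{L1} gives a sequence $s_n \in S$ of length $n+1$ such that
\begin{equation}\label{E2}
\pi_n(K_m) \subseteq s_n(m) \subseteq \{ y \in G : \dist (y,K_m) \leq 2^{1-n} \} \quad \mbox{for all } m \leq n.
\end{equation}
The $s_n$ have different lengths, so they are distinct.  We may therefore define a continuous homomorphism $\varphi : G \rightarrow G^S$ by
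\[
\varphi(x)(s) = \begin{cases}
\pi_n(x) \quad &\mbox{if } s = s_n,\\
\one &\mbox{if } s \notin \{ s_0, s_1, \ldots \}.
\end{cases}
\]
It remains to prove two claims.

\begin{claim1}
$\varphi(H) \subseteq U$ and $\varphi(K_0) \subseteq P_0$.
\end{claim1}

\proofclaim  Let $x \in K_m$.  We have $\varphi(x)(s) \in s(m)$ for all $s$ other than $s_0, \ldots , s_{m-1}$.  Indeed, this follows from \eqref{E2} if $s = s_n$ with $n \geq m$, and from $\one \in s(m)$ if $s$ is none of the $s_n$.  Let $\eta \in F$ agree with $\varphi(x)$ at the $m$ exceptional coordinates and equal $\one$ elsewhere.  Then $\eta^{-1} \varphi(x) \in P_m$, and so $\varphi(x) \in F P_m \subseteq U$.  When $m = 0$ there are no exceptional coordinates, and $\varphi(x) \in P_0$.

\begin{claim2}
$\varphi^{-1}(U) \subseteq H$.
\end{claim2}

\proofclaim  Let $W$ be the set of $\xi \in G^S$ such that every subsequence of $(\xi(s_n))_{n \in \omega}$ has a further subsequence converging to a point of $H$.  Then $W$ is a subgroup of $G^S$.  Indeed, $\one \in W$, and given $\xi, \eta \in W$ and a subsequence, we may refine it twice to get $\xi(s_n) \rightarrow a \in H$ and $\eta(s_n) \rightarrow b \in H$, whence $(\xi^{-1}\eta)(s_n) \rightarrow a^{-1}b \in H$.

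If $\xi \in F$, then $\xi(s_n) = \one$ for all large $n$, so $\xi \in W$.  If $\xi \in P_m$, then $\dist (\xi(s_n), K_m) \rightarrow 0$ by \eqref{E2}, so $\xi \in W$ because $K_m$ is a compact subset of $H$.  Thus $W$ contains the generators of $U$, and hence $U \subseteq W$.

Suppose now that $\varphi(x) \in U$.  Then some subsequence of $\varphi(x)(s_n) = \pi_n(x)$ converges to a point of $H$.  By \eqref{E1} the whole sequence converges to $x$, and so $x \in H$.  This proves the claim and the theorem.\qed

\subsection{Proof of Theorem~\ref{T1}}\label{S3.3}

Under the hypothesis of Theorem~\ref{T1}, each isomorphism type among the $G_n$ occurs countably infinitely many times as a factor of $G$, and likewise as a factor of $G^\omega$.  Matching up the factors gives an isomorphism of topological groups $G^\omega \cong G$.  We may thus regard the groups $U_0$ and $U$ of Theorem~\ref{T2} as subgroups of $G$, and the maps $\varphi$ as endomorphisms of $G$.

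Taking $K = \{ \one \}$ in Theorem~\ref{T2} shows that $U$ is a universal $K_\sigma$ subgroup, which is (2).  For (1), let $H = \langle K \rangle$ with $K$ compact.  Then $H$ is $K_\sigma$, and the map $\varphi$ given by Theorem~\ref{T2} for $H$ and $K$ satisfies
\[
H = \langle K \rangle \subseteq \varphi^{-1}(U_0) \subseteq \varphi^{-1}(U) = H .
\]
Hence $U_0$ is a universal compactly generated subgroup.\qed

\begin{remark*}
The construction also recovers the word-by-word form of (1) found in \cite[Lemma 4.7]{Beros}.  Let $K \ni \one$ be compact, and run the proof with $H = \langle K \rangle$ and $K_0 = K$.  For a group word $w$ in $k$ variables and a set $A$, let $w[A]$ be the set of values of $w$ on $k$-tuples from $A$.  Claim 1 gives $\varphi(w[K]) \subseteq w[P_0]$.  Conversely, suppose that $\varphi(x) = w(\xi_1, \ldots , \xi_k)$ with each $\xi_j \in P_0$.  By \eqref{E2}, there is a common subsequence along which each $\xi_j(s_n)$ converges to some $a_j \in K$, and then $x = \lim_n \pi_n(x) = w(a_1, \ldots , a_k)$.  Thus $\varphi^{-1}(w[P_0]) = w[K]$ for every $w$.
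\end{remark*}

\begin{thebibliography}{9}

\bibitem{Beros}
K.~A. Beros, \emph{Universal subgroups of Polish groups}, J. Symb. Log. \textbf{79} (2014); arXiv:1209.3497.

\bibitem{Beros2}
K.~A. Beros, \emph{Homomorphism reductions on Polish groups}, arXiv:1610.05405 (2016).

\bibitem{HM}
M.~Hru\v s\'ak and D.~Meza-Alc\'antara, \emph{Universal submeasures and ideals}, Questions Answers Gen. Topology \textbf{31} (2013).

\bibitem{Rosendal}
C.~Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symb. Log. \textbf{70} (2005), 1325--1340.

\end{thebibliography}

\end{document}
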